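# The least cyclic degree of Hopf cyclic characteristic classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moscovici constructed Chern–Weil cocycles representing a basis of the periodic Hopf cyclic cohomology of the Connes–Moscovici Hopf algebra $\mathcal H_n$. We show that for every $n\ge2$ some of these cocycles do not have the least possible cyclic degree. We determine exactly when $HC^m(\mathcal H_n)\to HP^m(\mathcal H_n)$ is nonzero and when it is surjective. We give explicit cocycles of least degree for the Godbillon–Vey class and all other Vey classes of degree $2n+1$. For an arbitrary class of degree $2n+1$, the possible saving in degree is determined, up to a constant factor, by a Durfee square.

## 1. Known results and new results

Coefficients are complex, and the modular pair $(\delta,1)$ is omitted from the notation. Let $\mathfrak a_n$ be the Lie algebra of formal vector fields in $n$ variables, and put $N=n^2+n$.

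### What was known

Connes and Moscovici [CM] proved that $HP^*(\mathcal H_n)\cong H^*(\mathfrak a_n)$, together with a relative version. The right-hand side has the Vey basis [Go, F]. It consists of $1$ and the classes $h_Ic_J$, where $I=(i_1<\dots<i_p)$ and $J=(j_1\le\dots\le j_q)$ have entries in $\{1,\dots,n\}$ and
$$|J|\le n,\qquad i_1\le j_1,\qquad i_1+|J|>n .$$
The degrees of these $h_Ic_J$ lie between $2n+1$ and $n^2+2n$.

The main theorem of Moscovici [M1] represents the Vey basis by explicit Hopf cyclic cocycles built from connection and curvature. The unit is represented in cyclic degree $N$, and a class of degree $2n+e$ in cyclic degree $N-e$ (see §3). Explicit cocycles for $n\le2$ had been given in [CM, RS].

The non-periodic groups were computed for $n=1$ in [MR1]. For general $n$, the papers [MR1, MR2] reduce the Hopf cyclic complex to a bicomplex of Chevalley–Eilenberg type. The non-periodic computations in [G, M2] concern a different, differential graded, Hopf algebra. I know of no earlier determination of the least cyclic degree of the Godbillon–Vey class for any $n\ge2$.

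### What is new

For a nonzero homogeneous $u\in H^*(\mathfrak a_n)$, let $\operatorname{cd}(u)$ be the least $m$ such that $u$ lies in the image of $HC^m(\mathcal H_n)\to HP^m(\mathcal H_n)$.

**Theorem A.** Let $n\ge2$.

1. The map $HC^m(\mathcal H_n)\to HP^m(\mathcal H_n)$ is nonzero if and only if $m\ge n$.
2. For even $m$ it is surjective if and only if $m\ge N$. For odd $m$ it is surjective if and only if $m\ge N-3$.
3. Every Vey class of degree $2n+1$, including the Godbillon–Vey class $h_1c_1^n$, has $\operatorname{cd}=N-3$, whereas its Chern–Weil cocycle has degree $N-1$. Formulas (2.3) and (3.2) give a cocycle of degree $N-3$.
4. The unit has $\operatorname{cd}=N$. Nonzero classes of degrees $n^2+2n$ and $n^2+2n-1$ have $\operatorname{cd}=n$ and $n+1$ respectively.
5. Relative to $SO_n$, the Godbillon–Vey class admits no saving. Its least cyclic degree is $n(n+3)/2-1$.

This settles codimension two completely:

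| class | $1$ | $h_1c_1^2$ | $h_1c_2$ | $h_2c_2$ | $h_1h_2c_1^2$ | $h_1h_2c_2$ |
|---|---|---|---|---|---|---|
| Chern–Weil degree | 6 | 5 | 5 | 3 | 2 | 2 |
| least degree | 6 | 3 | 3 | 3 | 2 | 2 |

For large $n$, a different basis gives much larger savings. Let $\mathcal P$ be the span of the Schur functions $s_\lambda$ with $|\lambda|=n+1$ and $\lambda\ne(1^{n+1})$. It is identified with the space of invariant polynomials of degree $n+1$ on $\mathfrak{gl}_n$.

Transgression $P\mapsto[TP]$ is an isomorphism $\mathcal P\to H^{2n+1}(\mathfrak a_n)$. Indeed, by acyclicity of the Weil algebra it sends the monomial basis $c_ic_J$ to the Vey basis $h_ic_J$.

Let $\rho(\lambda)=\max\{i:\lambda_i\ge i\}$ be the side of the Durfee square of $\lambda$. For $0\ne P\in\mathcal P$, let $\rho(P)$ be the least $\rho(\lambda)$ among the $s_\lambda$ occurring in $P$.

**Theorem B.** Let $n\ge2$.

1. For every $0\ne P\in\mathcal P$,
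$$N-1-2\rho(P)\ \le\ \operatorname{cd}[TP]\ \le\ N-1-2\max\Big(1,\Big\lfloor\frac{\rho(P)+3}{8}\Big\rfloor\Big).$$
2. The largest saving $N-1-\operatorname{cd}(u)$ among nonzero $u\in H^{2n+1}(\mathfrak a_n)$ lies between $2\lfloor\sqrt{(n+1)/8}\rfloor$ and $2\sqrt{n+1}$.
3. For each $j\ge1$, the subspace of $H^{2n+1}(\mathfrak a_n)$ represented in cyclic degree $N-1-2j$ has codimension at most $(n+2)^{9j}$. For fixed $j$, the ratio of its dimension to $\dim H^{2n+1}(\mathfrak a_n)$ therefore tends to $1$.
4. Suppose $1\in I$, $\deg h_I=e$, $|\lambda|=n$ and $\lambda_j\ge8j+3e-6$. Then the class $h_Is_\lambda$ is nonzero and has $\operatorname{cd}\le N-e-2j$.

For $n\ge3$ we do not determine the exact value of $\operatorname{cd}$ on every class.

## 2. Cyclic degree as a filtration of Gelfand–Fuks cohomology

Let $K$ be $\{1\}$ or $SO_n$. Let $Z=F^+\mathbb R^n/K$, where $F^+$ is the oriented frame bundle, and put $N_K=\dim Z$. Let $\mathfrak n\subset\mathfrak a_n$ consist of the fields vanishing to second order at $0$, and let $\mathfrak N$ be the corresponding pro-unipotent group.

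A cochain $x\in C^*(\mathfrak a_n,K)$ has **level** $\le q$ if it vanishes whenever $q+1$ of its arguments lie in $\mathfrak n$. The level of a class is the least level of a representative. Write $|x|$ for the degree, and let $F^pC$ be the subcomplex spanned by the cochains of level $\le|x|-p$.

The next proposition is a filtered form of the comparison in [CM, MR1, MR2], whose ingredients are known. We prove it because we need the filtration and a specific map.

**Proposition 2.1.** There is an explicit chain map $\Psi$ inducing isomorphisms
$$\bigoplus_{p\in\mathbb Z}H^{m-N_K+2p}(F^pC)\ \cong\ HC^m(\mathcal H_n,K),$$
under which the periodicity operator corresponds to the inclusions $F^{p+1}\subset F^p$. Consequently
$$\operatorname{cd}(u)=N_K-|u|+2\operatorname{level}(u).\tag{2.1}$$
On Chern–Weil cochains, $\Psi$ is the map of [M1] up to normalization.

*Proof.* **Step 1: Hopf cochains.** Let $\mathcal S$ be the set of flat connections $\phi^*\nabla$, where $\nabla$ is the standard connection and $\phi\in\mathrm{Diff}^+(\mathbb R^n)$. The affine charts of $s\in\mathcal S$ define a section $\sigma_s$ of the bundle of $\infty$-frames modulo $K$ over $Z$. The fibre of this bundle is $\mathfrak N$. Let $\mathcal T$ be the tangent space, and $\mathcal D$ the coalgebra of point distributions, at the base point of $Z$.

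We use the following facts from [CM] and [M1, §2]. One has $\mathcal H_n\cong\mathcal O(\mathfrak N)\otimes U(\mathbb R^n\rtimes\mathfrak{gl}_n)$. The cyclic structure is imported through the faithful characteristic map $\tau(a^0h^1(a^1)\cdots h^m(a^m))$.

Evaluate this map on $a^i=f_iU^*_{\phi_i}$ with $\phi_m\cdots\phi_0=1$. Put
$$\psi_i=\phi_{i-1}\cdots\phi_0,\qquad s_i=\psi_i^*\nabla,\qquad g_i=\psi_i^*f_i,\qquad s_{m+1}=s_0 .$$
The first factor of $h^i$ contributes an arbitrary polynomial in the relative position of $\sigma_{s_i}$ and $\sigma_{s_{i+1}}$. The second factor differentiates $g_i$. Thus the Hopf $m$-cochains are exactly the expressions
$$\int_Z g_0\,W_{s_1,\dots,s_m,s_0}(g_1,\dots,g_m)\,\mathrm{vol},\qquad W\in\big(\mathcal O(\mathfrak N^{m+1})\otimes\mathcal D^{\otimes m}\big)^{\mathfrak N\rtimes K}.\tag{2.2}$$

We regard (2.2) as a cochain on finite $\mathcal S\times\mathcal S$ matrices over $C_c^\infty(Z)$. It takes the value (2.2) on the string $(g_iE_{s_is_{i+1}})_{i=0}^m$ and vanishes on strings of matrix units that do not close up. This identification respects the cyclic operators. As a cosimplicial space, (2.2) is the diagonal of $(\mathcal O(\mathfrak N^{q+1})\otimes\mathcal D^{\otimes k})^{\mathfrak N\rtimes K}$.

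**Step 2: Connes' map** ([C, III.2.δ]). Introduce odd variables $\varepsilon_s$, anticommuting with odd forms. Put
$$\varepsilon=\operatorname{diag}(\varepsilon_s),\qquad \mathsf D=d+[\varepsilon,\cdot\,],\qquad \partial=\sum_s\partial/\partial\varepsilon_s .$$
Then $\mathsf D^2=0$, $\mathsf D\varepsilon=0$, and $\partial\mathsf Da=0$ for a matrix of functions $a$. For $\mathbf a=a_0\otimes\dots\otimes a_m$, let $\chi_q(\mathbf a)$ be the part of degree $q+1$ in the $\varepsilon_s$ of
$$\frac{q!}{(m+1)!}\sum_{i=0}^m(-1)^i\operatorname{Tr}\big(a_0\,\mathsf Da_1\cdots\mathsf Da_i\,\varepsilon\,\mathsf Da_{i+1}\cdots\mathsf Da_m\big).$$

Let $\nu_q$ be the part of degree $q$ of $\operatorname{Tr}(a_0\mathsf Da_1\cdots\mathsf Da_m)$. Then $\partial\chi_q(\mathbf a)=\frac{q!}{m!}\nu_q$. Applying the Hochschild boundary replaces the inserted $\varepsilon$ by $-[\varepsilon,a_i]$, so $\chi_{q-1}(b\mathbf a)=-\frac{(q-1)!}{m!}\,q\,\nu_q$. By cyclicity of the trace, both $\chi_q(B\mathbf a)$ and $-d\chi_q(\mathbf a)$ equal the part of degree $q+1$ of
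$$\frac{q!}{(m+1)!}\sum_i(-1)^{mi}\operatorname{Tr}(\varepsilon\,\mathsf Da_i\cdots\mathsf Da_m\mathsf Da_0\cdots\mathsf Da_{i-1}).$$
Hence $\chi(b+B)=-(\partial+d)\chi$.

Pair an alternating cochain $c(s_0,\dots,s_q)\in\Omega^p(Z)$ with $\varepsilon_{s_0}\cdots\varepsilon_{s_q}\eta$ by $\pm\int c(s_0,\dots,s_q)\wedge\eta$. Choose the signs, which depend only on $(p,q)$, so that the transpose of $-(\partial+d)$ is the total differential. Then $\Phi(c)=\langle c,\chi(\cdot)\rangle$ is a chain map. It sends bidegree $(p,q)$ to normalized cochains of degree $N_K-p+q$.

**Step 3: the map $\Psi$.** Interpolate $\sigma_{s_0},\dots,\sigma_{s_q}$ by taking, at each frame, convex combinations of the jets of the adapted affine charts. This gives a natural map $\sigma$ from $\Delta^q\times Z$ to the $\infty$-frames modulo $K$, polynomial in the jets. Regarding $x$ as an invariant form, put
$$\mathcal I(x)(s_0,\dots,s_q)=\int_{\Delta^q}\sigma^*x,\qquad \Psi=\Phi\circ\mathcal I.\tag{2.3}$$
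By Stokes' theorem $\Psi$ is a chain map, and its values have the form (2.2). The pullback of the universal connection form is the convex combination of the connection forms of the $s_i$, as in [M1].

The simplex directions are tangent to the fibres $\mathfrak N$. So if $x$ has level $\le q$, then $\mathcal I(x)$ vanishes on simplices of dimension $>q$. Therefore $\Psi$ maps
$$V^m=\bigoplus_pF^pC^{m-N_K+2p}$$
to Hopf cochains of degrees $m,m-2,\dots$. It takes the inclusion $V^{m-2}\subset V^m$ to the periodicity map.

**Step 4: isomorphism.** Both complexes vanish for $m<0$. By induction and the five lemma, it suffices to show that the map from $V^\bullet/V^{\bullet-2}$ to the Hochschild complex is a quasi-isomorphism. This map factors as
$$\bigoplus C^q(\mathfrak n;\Lambda^p\mathcal T^*)^K\ \xrightarrow{\ \mathcal I\ }\ \bigoplus\big(\mathcal O_{\rm alt}(\mathfrak N^{q+1})\otimes\Lambda^p\mathcal T^*\big)^{\mathfrak N\rtimes K}\ \xrightarrow{\ \Phi\ }\ C^\bullet(\mathcal H_n,K).$$

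The first arrow is the van Est map. It is obtained by taking invariants in a map between two injective resolutions of the rational module $\Lambda^p\mathcal T^*$, given by polynomial forms and by alternating polynomial cochains on $\mathfrak N$. So it is a quasi-isomorphism.

Follow the second arrow by the Eilenberg–Zilber shuffle map, and put $k=N_K-p$ and $m=q+k$. The shuffle map evaluates on strings in which each of $a_1,\dots,a_m$ has the form $E_{ss'}$ or $gE_{ss}$. Only strings with $q$ entries of the first kind contribute. All $(m+1)\binom mq$ signed terms agree, and the result is
$$\pm\frac1{k!}\int c\wedge g_0\,dg_1\cdots dg_k .$$
This is the map induced by $\Lambda^p\mathcal T^*\cong\Lambda^k\mathcal T\hookrightarrow\mathcal D^{\otimes k}$ and by the inclusion of alternating cochains. Both are quasi-isomorphisms, the first by the Hochschild–Kostant–Rosenberg theorem for the symmetric coalgebra $\mathcal D$. The functor $(\mathcal O(\mathfrak N^{q+1})\otimes-)^{\mathfrak N\rtimes K}$ is exact, so the second arrow is a quasi-isomorphism too. ∎

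## 3. Elementary bounds and the new cocycles

Take $K=\{1\}$ from now on, except in the proof of Theorem A(5). The complex $C=C^*(\mathfrak a_n)$ is the exterior algebra on the Taylor coefficients $\xi^i_\beta$ of $\xi^i(x)=\sum\xi^i_\beta x^\beta/\beta!$. We normalize signs so that
$$d\xi^i(x)=\sum_j\xi^j(x)\,\partial_j\xi^i(x).$$
Write $\theta^i,\omega^i_j,\gamma^i_{jk}$ for the coefficients of orders $0,1,2$, and sum over repeated indices. Then
$$d\theta=-\omega\theta,\qquad d\omega=-\omega^2+R,\qquad R^i_j=\theta^l\gamma^i_{jl}.$$

A monomial has **tridegree** $(r,a,q)$ if it contains $r$ factors $\theta$, $a$ factors $\omega$, and $q$ factors of order $\ge2$. The level of a cochain is the largest $q$ that occurs. The only part of $d$ that lowers $a$ is
$$\delta=\theta^lD_l,\qquad D_l=\gamma^i_{jl}\,\partial/\partial\omega^i_j .$$

The group $GL_n$ preserves tridegrees and acts trivially on cohomology. Levels of classes can therefore be computed with invariant cochains. Invariance under scalar matrices forces
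$$r=\sum_{\text{factors with }|\beta|\ge2}(|\beta|-1),\qquad\text{so}\qquad q\le r\le n.\tag{3.1}$$
By (2.1), $\Psi$ sends an invariant cocycle of degree $2n+e$ to a cocycle of cyclic degree $N-e$.

Chern–Weil cochains cannot give a smaller level. On the truncated Weil algebra, the level is the degree in $R$ and $\delta$ is the Koszul differential. If a cocycle of positive degree there has level $<n$, its top component is Koszul-closed, hence Koszul-exact. Subtracting a coboundary lowers the level, and by induction the cocycle is exact.

We repeatedly use the following consequence of Pieri's rule.

> **(R)** Every constituent $S_\mu L$ of a tensor product of $m$ symmetric powers of a vector space $L$ has at most $m$ rows.

**Lemma 3.1.** Every nonzero homogeneous class has $\operatorname{cd}\ge n$.

*Proof.* Let $L$ be the representation of $GL_n$ carried by a lower index. The factors $\theta$ and $\omega$ in tridegree $(r,a,q)$ span
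$$\Lambda^rL^*\otimes\Lambda^a(L^*\otimes L)\cong(\det L)^{-1}\otimes\Lambda^{n-r}L\otimes\Lambda^{n^2-a}(L^*\otimes L).$$
A nonzero invariant thus gives a constituent with $n$ rows in a product of $(n-r)+(n^2-a)+q$ symmetric powers of $L$. By (R), $N-(r+a+q)+2q\ge n$. Now apply (2.1). ∎

For $P\in\mathcal P$, written in polarized form, the transgression is
$$TP=(n+1)\int_0^1P(\omega,R_t,\dots,R_t)\,dt,\qquad R_t=tR+(t^2-t)\omega^2 .$$
Its component of level $n$ is $x_0=P(\omega,R,\dots,R)$. Let $E_l$ be the even derivation with
$$E_l\gamma^i_{jk}=\delta_{lk}\omega^i_j+\delta_{lj}\omega^i_k$$
that kills all other generators.

**Proposition 3.2.** For $n\ge2$, the cocycle
$$\widetilde TP=TP-\frac1{n-1}\,d\Big(\sum_l\frac{\partial}{\partial\theta^l}E_l\,x_0\Big)\tag{3.2}$$
has level $\le n-1$. Hence $\Psi(\widetilde TP)$ represents $[TP]$ in $HC^{N-3}(\mathcal H_n)$.

*Proof.* We have $P(R)=0$, since it contains $n+1$ factors $\theta$. Hence
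$$D_lx_0=\frac1{n+1}\frac{\partial P(R)}{\partial\theta^l}=0 .$$
The derivation $\sum_l[D_l,E_l]$ multiplies $\gamma$ by $2$ and $\omega$ by $-(n+1)$. Since $x_0$ contains $n$ factors $\gamma$ and one factor $\omega$, it follows that $\sum_lD_lE_lx_0=(n-1)x_0$.

Put $y=\sum_l\partial_{\theta^l}E_lx_0$. As $x_0$ is divisible by $\theta^1\cdots\theta^n$, we get $\delta y=\sum_lD_lE_lx_0=(n-1)x_0$. The cochain $y$ has level $\le n-1$ and involves only $\theta,\omega,\gamma$, and $d\gamma$ has level $1$. So $dy-\delta y$ has level $\le n-1$. ∎

**Example.** Put $h=\operatorname{tr}\omega$, $\gamma_l=\gamma^i_{il}$ and $c=dh=\theta^l\gamma_l$. For the Godbillon–Vey cocycle $hc^n$, formula (3.2) gives
$$-n\;h\wedge d\theta^l\wedge d\gamma_l\wedge c^{\,n-2}.$$
This can be checked directly. Applying $\partial_{\theta^l}$ to $d\theta^l\,c^n=0$ gives $hc^n=-n\,d\theta^l\gamma_lc^{n-1}$. Now add $n\,d(h\,d\theta^l\gamma_lc^{n-2})$. The new cocycle involves third-order Taylor coefficients, through $d\gamma$.

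## 4. Large Young diagrams have small level

Let $GL(U)$ act on the upper indices of the $\xi^i_\beta$ with $|\beta|\ge1$, and trivially on $\theta$. Let $GL(L)$ act on the lower indices, and contragrediently on $\theta$. Thus
$$C=\Lambda L^*\otimes M,\qquad M=\Lambda(U\otimes S^{\ge1}L).$$
The natural $GL_n$ is the subgroup preserving the pairing of $U$ with $L$. An invariant cochain is therefore a sum of invariants in the isotypic components $S_\kappa U\otimes S_\kappa L$. We call $\kappa$ the **type**. The operator $\delta$ commutes with both groups.

**Lemma 4.1.** Let $x$ be a $\delta$-closed invariant of degree $2n+e$, tridegree $(n-t,a,q)$ and type $\kappa$. If $\kappa_{t+1}>4a-e+1$, then $x=\delta y$ for an invariant $y$ of type $\kappa$.

*Proof.* We may assume $x\ne0$. By (3.1),
$$\sum_{|\beta|\ge3}(|\beta|-2)=n-t-q=a-e-2t\ge0.\tag{4.1}$$
In particular $\kappa_{t+1}>0$, so $s:=t+1\le n$.

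Identify $\Lambda^{n-t}L^*$ with $\Lambda^tL\otimes\det^{-1}$, writing $X_{l_1}\cdots X_{l_t}$ for $\partial_{\theta^{l_1}}\cdots\partial_{\theta^{l_t}}(\theta^1\cdots\theta^n)$. Multiplication by $\theta^l$ becomes $\partial/\partial X_l$. The complex $(C,\delta)$ becomes the Koszul complex $\Lambda L\otimes M$ of the commuting operators $D_l$.

Suppose that $S_\mu L$, with $\mu=\kappa+(1^n)$, occurs in the homology in the given tridegree. We will show that $\mu_s\le4a-e+2$, contrary to the hypothesis.

Split $L=L'\oplus L''$ into the first $s$ and the last $n-s$ coordinates. Let $M'$ be the exterior algebra on the $\omega^i_j$ and $\gamma^i_{jl}$ with $j>s\ge l$. Let $K''$ be the exterior algebra on the remaining generators of $M$ and the $X_l$ with $l>s$.

Filter by the number of factors $\omega^i_j$ with $j\le s$ plus the number of factors $X_l$ with $l>s$. The associated graded complex is $(\Lambda L'\otimes M')\otimes K''$, with zero differential on $K''$.

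The restriction of $S_\mu L$ contains $S_{\mu'}L'\otimes S_{\mu''}L''$, where $\mu'$ and $\mu''$ consist of the first $s$ and the last $n-s$ rows of $\mu$. This constituent must occur in a multihomogeneous piece of $H_i(\Lambda L'\otimes M')\otimes K''$ with $i\le t<s$. We bound the contributions of the two factors.

*The first factor.* We have $M'=\Lambda(U\otimes L''\otimes(\mathbb C\oplus L'))$, a polynomial representation of $\mathfrak{gl}_{s+1}$. The complex $\Lambda L'\otimes M'$ computes the homology of the abelian nilradical $\operatorname{Hom}(\mathbb C,L')$.

Kostant's theorem [K] says the following for an irreducible module of highest weight $(m_0\ge\dots\ge m_s)$. The group $H_i$ has $GL(L')$-highest weight
$$\nu=(m_0+1,\dots,m_{i-1}+1,m_{i+1},\dots,m_s),$$
and its coefficients have degree $m_i$ in the summand $\mathbb C$. Here that degree counts the factors $\omega$ in $M'$. Since $i<s$, we obtain $\nu_s=m_s\le m_i\le a$.

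*The second factor.* A monomial of $\Lambda L\otimes M$ in our tridegree has $t+a+q=n+e+2t$ factors. The diagram $\mu''$ has $n-s$ nonzero rows, so by (R) at least $n-s$ factors carry an index $>s$. At most $e+3t+1$ factors carry no such index.

A factor of $K''$ of order $\le2$ that has an index $\le s$ is of the latter kind, and it contributes at most $2$ to the degree in $L'$. A factor of order $|\beta|\ge3$ contributes at most $|\beta|\le3(|\beta|-2)$. By (4.1), the degree in $L'$ of the $K''$-part is at most
$$2(e+3t+1)+3(a-e-2t)=3a-e+2 .$$

Pieri's rule now gives $\mu_s\le\nu_s+3a-e+2\le4a-e+2$, the desired contradiction. So $x$ is $\delta$-exact. Project a primitive onto the invariants of type $\kappa$. ∎

Let $\mathcal J_\lambda\subset C$ be the sum of the $GL(U)$-isotypic components whose diagrams contain $\lambda$. By Pieri's rule it is an ideal.

It is also stable under $d$. On the generators of positive order, $d$ is a sum of terms $\xi^j_\beta D_{j,\beta}$, where the derivation $D_{j,\beta}:\xi^i(x)\mapsto(x^\beta/\beta!)\,\partial_j\xi^i(x)$ is $GL(U)$-equivariant. The remaining part of $d$ is $\theta^j\omega^i_j\partial_{\theta^i}$. Each term is thus an equivariant operator followed by a multiplication.

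**Proposition 4.2.** Let $x\in\mathcal J_\lambda$ be an invariant cocycle of degree $2n+e$. If $\lambda_j\ge8j+3e-6$, then $[x]$ has level $\le n-j$.

*Proof.* Let $a$ be the least number of factors $\omega$ occurring in $x$, and let $x_a$ be the corresponding part. Then $\delta x_a=0$, and the same holds for each component of $x_a$ of fixed tridegree and type.

Suppose $a\le e+2j-2$. By (4.1), each such component has $t\le j-1$. Hence
$$\kappa_{t+1}\ge\lambda_j\ge8j+3e-6>4a-e+1 .$$
Lemma 4.1 gives an invariant $y\in\mathcal J_\lambda$, with $a+1$ factors $\omega$, such that $\delta y=x_a$. Then $x-dy\in\mathcal J_\lambda$, and all its monomials have more than $a$ factors $\omega$.

Repeating this, we reach a representative all of whose monomials have $a\ge e+2j-1$. For these, $2q\le r+q=2n+e-a\le2n-2j+1$. ∎

The polarization of $s_\lambda$ is proportional to $\operatorname{Tr}(\pi_\lambda\circ A_1\otimes\dots\otimes A_{|\lambda|})$, where $\pi_\lambda$ is the isotypic projector. If each $A_i$ is one of $\omega,\omega^2,R$, then $\pi_\lambda$ acts on the upper indices of $|\lambda|$ distinct factors $\omega$ or $\gamma$. Hence
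$$s_\lambda(R)\in\mathcal J_\lambda,\qquad Ts_\lambda\in\mathcal J_\lambda.\tag{4.2}$$

## 5. The lower bound

**Proposition 5.1.** For $0\ne P\in\mathcal P$, the class $[TP]$ has level $\ge n-\rho(P)$.

We pass to one more variable, construct obstructions for hooks, and then multiply them.

### 5.1. Obstruction functionals

Put $\mathcal A_k=C^*(\mathfrak a_k)^{GL_k}$. By the fundamental theorems of invariant theory, the restriction $\mathcal A_k\to\mathcal A_{k-1}$ is surjective in each tridegree. Its kernel $\mathcal Q_k$ is a subcomplex. It consists of the invariants for which the diagram of the lower indices has $k$ rows. For a symmetric function $P$ of degree $k$, we have $P(R)\in\mathcal Q_k$.

Say that a linear form $\ell$ on symmetric functions of degree $k$ has **depth** $\le j$ if there is a linear form $f$ on $\mathcal Q_k^{2k}$ such that

- $f(P(R))=\ell(P)$ for all $P$;
- $f$ vanishes on $d\mathcal Q_k^{2k-1}$ and on all elements of level $<k-j$.

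**Lemma 5.2.** Let $k=n+1$. If $\ell$ has depth $\le j$ and $\ell(P)\ne0$, then $[TP]\in H^{2n+1}(\mathfrak a_n)$ has level $\ge n-j$.

*Proof.* Suppose $TP=x+dy$ in $\mathcal A_n$, with $x$ of level $<n-j$. Lift $x,y$ to $\tilde x,\tilde y\in\mathcal A_k$, preserving tridegrees. In $k$ variables, $TP-\tilde x-d\tilde y$ lies in $\mathcal Q_k$ and has differential $P(R)-d\tilde x$. The element $d\tilde x\in\mathcal Q_k$ has level $\le n-j<k-j$. Applying $f$ gives $\ell(P)=0$. ∎

**Lemma 5.3.** Suppose $\ell,\ell'$ have degrees $k,k'$ and depths $\le j,\le j'$. Then $(\ell\otimes\ell')\circ\Delta$ has depth $\le j+j'$, where $\Delta$ is the coproduct of symmetric functions.

*Proof.* An element of $\mathcal Q_{k+k'}$ vanishes on $\mathfrak a_{k-1}\oplus\mathfrak a_{k'}$ and on $\mathfrak a_k\oplus\mathfrak a_{k'-1}$. Restriction to $\mathfrak a_k\oplus\mathfrak a_{k'}$ is therefore a chain map $\mathcal Q_{k+k'}\to\mathcal Q_k\otimes\mathcal Q_{k'}$. It preserves total tridegree and makes $R$ block diagonal. Compose it with $f\otimes f'$, extended by zero to the other degrees. ∎

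### 5.2. Hooks

Write $P(w|z)$ for the specialization of $P$ at the power sums $p_i=w^i-z^i$. It kills every Schur function that is not a hook, and
$$s_{(i+1,1^j)}(w|z)=(w-z)\,w^i(-z)^j .$$

**Lemma 5.4.** For $i\ge1$ and $i+j+1=k$, the coefficient of $s_{(i+1,1^j)}$ has depth $\le1$.

*Proof.* We construct a linear map
$$F:\mathcal Q_k^{2k}\longrightarrow (w-z)\,\mathbb C[w,z]_{k-1}\big/\mathbb C\,(w-z)z^{k-1}$$
that kills $d\mathcal Q_k^{2k-1}$ and the elements of level $<k-1$, and satisfies $F(P(R))=\pm P(w|z)$ with a fixed sign. The coefficients of $F$ are then the required functionals.

**Step 1: spanning sets.** Elements of $\mathcal Q_k$ are sums of expressions in which $k$ lower indices are antisymmetrized. These indices must belong to distinct factors, so $a+q\ge k$. Mark these factors by contracting with auxiliary odd variables $\zeta^l$ and taking the coefficient of $\zeta^1\cdots\zeta^k$. The marked $\omega$ and $\gamma$ are the commuting variables
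$$v^i=\omega^i_l\zeta^l,\qquad \Gamma^i_j=\gamma^i_{jl}\zeta^l .$$

Express the $\theta$'s through the odd covector $X$, as in Lemma 4.1. By the first fundamental theorem, $\mathcal Q_k$ is spanned by complete contractions of marked factors, unmarked factors and $X$'s. Put
$$B_l=X\Gamma^lv,\qquad A_{ij}=X\Gamma^i\omega\Gamma^jv,\qquad \tau_i=\operatorname{tr}(\omega\Gamma^i),\qquad p_l=\operatorname{tr}\Gamma^l .$$
An unmarked $\omega$ is always understood to be written as the leftmost factor. Below, $P$ denotes a polynomial in the $p_l$.

Up to an overall sign, the part of $\delta$ that acts on the $v$'s is
$$\delta_v=\Gamma^i_j\,\frac{\partial}{\partial v^i}\frac{\partial}{\partial X_j}.$$

**Step 2: definition of $F$.** We set $F=0$ outside the tridegrees $(k,0,k)$ and $(k-1,2,k-1)$. The first consists of the cochains $P(R)=\pm P(\Gamma)$ with $\deg P=k$, and $P$ is determined by the cochain. There we set $F(P(\Gamma))=\pm P(w|z)$, with a sign fixed in Step 3.

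In tridegree $(k-1,2,k-1)$, project the two factors $\omega$ onto the first summand of
$$\Lambda^2(U\otimes L)=(\Lambda^2U\otimes S^2L)\oplus(S^2U\otimes\Lambda^2L).$$
This kills every expression containing two $v$'s. We define $F$ on the image of this projection, for which we need a presentation.

The part of $\Lambda^m(U\otimes S^2L)$ whose $L$-diagram has $m$ rows is
$$\bigoplus_{|\lambda|=m}S_\lambda U\otimes S_{\lambda+(1^m)}L .$$
To see this, take $\dim L=m$. A polynomial in $m$ vectors that vanishes when they are dependent is divisible by their determinant. So the $m$-row part of $(S^2L)^{\otimes m}$ is $\det\otimes L^{\otimes m}$, with permutations acting on $\det$ by the sign. The claim follows from Cauchy's formula.

By Pieri's rule, when $\dim L=k$ the $k$-row part of $S_{\lambda+(1^{k-1})}L\otimes S^2L$ is $\det\otimes S_\lambda L\otimes L$. Marking gives a surjection
$$\det\otimes S^{k-1}(U\otimes L)\otimes\Lambda^2U\otimes L\ \longrightarrow\ \big(\Lambda^{k-1}(U\otimes S^2L)\otimes\Lambda^2U\otimes S^2L\big)_{k\text{ rows}} .$$
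The two sides have equal dimension, so it is an isomorphism.

The image of our projection is therefore the space of invariants in $k-1$ factors $\Gamma$ and one factor each of $\omega,v,X$, antisymmetrized in the upper indices of $\omega$ and $v$. It is spanned by the $PA_{ij}$ and $P\tau_iB_j$, and antisymmetry says that
$$P\tau_iB_j=-PA_{ji}.\tag{5.1}$$

There are $k+1$ contracted pairs of indices. By the second fundamental theorem, the only further relation is the antisymmetrization of all of them. This is the vanishing of the part of degree $k-1$ in $\Gamma$ of
$$\det(1+\Gamma)\sum_{i,j\ge0}(-1)^{i+j}(\tau_iB_j-A_{ji}).\tag{5.2}$$

Define
$$F(PA_{ij})=P(w|z)\,(w^{i+1}-z^{i+1})\,z^j,$$
and extend by (5.1). The series (5.2) is sent to
$$-2\cdot\frac{1+w}{1+z}\cdot\frac{w-z}{(1+w)(1+z)}\cdot\frac1{1+z}=\frac{-2(w-z)}{(1+z)^3}.$$
Its part of degree $k$ is a multiple of $(w-z)z^{k-1}$. So $F$ is well defined.

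**Step 3: $F(dy)=0$ for $y\in\mathcal Q_k^{2k-1}$.** Only components of $y$ with $q\ge k-2$ matter. Since $q\le r$ and $a+q\ge k$, there are three tridegrees.

*Tridegree $(k-1,1,k-1)$.* This is spanned by the $y=PB_l$. The $(k,0,k)$-component of $dy$ is $\pm Pp_{l+1}$.

The $(k-1,2,k-1)$-component comes from the Chevalley–Eilenberg differential of $\mathfrak{gl}_n$ with coefficients in the other generators. On invariants, the coefficient term of that differential is $-2$ times the derivation $\omega\mapsto-\omega^2$. So the differential acts as the derivation $\omega\mapsto\omega^2$, and the component is $\pm PA_{l0}$.

Both signs are independent of $P$ and $l$. Since $F(PA_{l0})=(Pp_{l+1})(w|z)$, one choice of the sign in Step 2 gives $F(dy)=0$ for all these $y$.

*Tridegree $(k-1,2,k-2)$.* Here $a+q=k$, so both factors $\omega$ are marked. The $(k-1,2,k-1)$-component of $dy$ arises by replacing the third-order factor by $\gamma\gamma$. It still contains two $v$'s, so $F(dy)=0$.

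*Tridegree $(k-2,3,k-2)$.* Exactly one factor is unmarked, and the relevant component of $dy$ is $\delta y$. If the unmarked factor is a $\gamma$, then every term of $\delta y$ contains two $v$'s.

Otherwise we may take $y=P\tau_iB_lB_m$ or $y=PA_{ij}B_l$. Applying $\delta$ to the unmarked $\omega$ leaves two $v$'s, so only $\delta_v$ contributes. It commutes with multiplication by $P$, and
$$\delta_v(\tau_iB_lB_m)=\tau_i(p_{l+1}B_m-p_{m+1}B_l),$$
$$\delta_v(A_{ij}B_l)=\tau_{i+j+1}B_l-p_{l+1}A_{ij}+A_{i+l+1,\,j}-A_{i,\,j+l+1}.$$

The formula for $F$ sends $\tau_iB_m$ to $-z^ip_{m+1}(w|z)$, so it kills the first expression. For the second, put $w_1=w^{l+1}$, $z_1=z^{l+1}$, $w_2=w^{i+1}$, $z_2=z^{i+1}$. Its image is $z^j$ times
$$-(w_1-z_1)z_2-(w_1-z_1)(w_2-z_2)+(w_1w_2-z_1z_2)-(w_2-z_2)z_1=0 .\qquad∎$$

### 5.3. Proof of Proposition 5.1

Put $j=\rho(P)$. If $j=1$, then $P$ contains a hook other than $(1^{n+1})$, and Lemmas 5.2 and 5.4 apply.

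Let $j\ge2$. Specialize $P$ at $p_m=\sum_{i=1}^j(w_i^m-z_i^m)$, in independent variables $w_i,z_i$. We use the factorization theorem of Berele and Regev [BR]. It states that $s_\lambda$ specializes to $0$ if $\rho(\lambda)>j$. If $\rho(\lambda)=j$, it specializes to
$$\prod_{i,l}(w_i-z_l)\;s_\alpha(w)\,s_\beta(-z),$$
where $\alpha$ and the transpose of $\beta$ are the parts of $\lambda$ to the right of and below its Durfee square.

These polynomials are linearly independent. So $P$ specializes to
$$\prod_i(w_i-z_i)\cdot G,\qquad G=\prod_{i\ne l}(w_i-z_l)\cdot G_0,\qquad G_0\ne0 .$$
The part of $G$ of highest degree in the $w$'s is divisible by $(w_1\cdots w_j)^{j-1}$. Thus $G$ contains a monomial $\prod_iw_i^{a_i}z_i^{b_i}$ with every $a_i\ge1$.

Up to sign, the coefficient of this monomial is the coefficient of $\bigotimes_is_{(a_i+1,1^{b_i})}$ in the iterated coproduct of $P$. By Lemmas 5.3 and 5.4, this linear form has depth $\le j$. Lemma 5.2 finishes the proof. ∎

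## 6. Proofs of the theorems

**Proof of Theorem B.** By (2.1), a class of degree $2n+e$ and level $n-j$ has $\operatorname{cd}=N-e-2j$. By (4.2) and Proposition 4.2, for $|\lambda|=n+1$,
$$\lambda_j\ge8j-3\quad\Longrightarrow\quad\operatorname{cd}[Ts_\lambda]\le N-1-2j.\tag{6.1}$$

(1) The lower bound is Proposition 5.1. If $j=\lfloor(\rho(P)+3)/8\rfloor\ge1$, then every $\lambda$ occurring in $P$ satisfies $\lambda_j\ge\rho(P)\ge8j-3$. So (6.1) and Proposition 3.2 give the upper bound.

(2) We always have $\rho(P)\le\sqrt{n+1}$. For $j=\lfloor\sqrt{(n+1)/8}\rfloor\ge1$, there is a partition of $n+1$ with $j$ rows, each of length at least $8j$. Apply (6.1).

(3) A partition with $\lambda_j<8j-3$ is determined by its first $j-1$ rows and first $8j-4$ columns. There are at most $(n+2)^{9j}$ such partitions of $n+1$. The number of all partitions of $n+1$ grows faster than any polynomial.

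(4) All $h_Ic_J$ with $1\in I$ and $|J|=n$ belong to the Vey basis, so $h_Is_\lambda\ne0$. Its Chern–Weil representative is an invariant multiple of $s_\lambda(R)$, and so lies in $\mathcal J_\lambda$. Apply Proposition 4.2. ∎

**Proof of Theorem A.**

(3) A Vey class of degree $2n+1$ is the transgression of a product of at least two elementary symmetric functions. By Pieri's rule, this product contains $s_{(2,1^{n-1})}$. So $\rho=1$, and Propositions 3.2 and 5.1 show that the level is exactly $n-1$.

(4) The unit has level $0$. For a class of degree $2n+e$, Lemma 3.1 and (3.1) give $n\le\operatorname{cd}\le N-e$. Also $\operatorname{cd}\equiv N-e\pmod2$. Take $e=n^2$ and $e=n^2-1$.

(1) The map is zero for $m<n$ by Lemma 3.1. By (4), the Vey classes $h_1\cdots h_nc_n$ and $h_2\cdots h_nc_n$ have $\operatorname{cd}=n$ and $n+1$. Periodicity gives all larger $m$.

(2) The integer $N$ is even. The unit requires $m\ge N$, and every other class of even degree has $\operatorname{cd}\le N-2$. Classes of odd degree $\ge2n+3$ have $\operatorname{cd}\le N-3$ by (3.1). Classes of degree $2n+1$ have $\operatorname{cd}\le N-3$ by Proposition 3.2, and by (3) this bound is attained.

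(5) Here $N_K=n(n+3)/2$, so by (2.1) we must show that the relative class has level $n$. The cocycle $hc^n$ has level $n$.

Restrict to the conformal subalgebra $\mathfrak s=\mathfrak{so}(n+1,1)\subset\mathfrak a_n$. The form $h$ is nonzero on the dilation. The form $c$ pairs the translations nondegenerately with the special conformal fields. So $hc^n$ restricts to a volume form on $\mathfrak s/\mathfrak{so}_n$. This form is not a relative coboundary, because $\mathfrak s$ is unimodular.

On the other hand $\dim(\mathfrak s\cap\mathfrak n)=n$. Every relative cochain of degree $2n+1$ and level $<n$ therefore restricts to zero, and cannot represent the class. ∎

## References

[BR] A. Berele, A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. 64 (1987).

[C] A. Connes, *Noncommutative Geometry*, Academic Press, 1994.

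[CM] A. Connes, H. Moscovici, *Hopf algebras, cyclic cohomology and the transverse index theorem*, Comm. Math. Phys. 198 (1998).

[F] D. B. Fuks, *Cohomology of Infinite-Dimensional Lie Algebras*, Consultants Bureau, 1986.

[Go] C. Godbillon, *Cohomologies d'algèbres de Lie de champs de vecteurs formels*, Séminaire Bourbaki, exposé 421 (1972/73).

[G] A. Gorokhovsky, *Secondary characteristic classes and cyclic cohomology of Hopf algebras*, Topology 41 (2002).

[K] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961).

[M1] H. Moscovici, *Geometric construction of Hopf cyclic characteristic classes*, Adv. Math. 274 (2015).

[M2] H. Moscovici, *On the van Est analogy in Hopf cyclic cohomology*, arXiv:2207.13535.

[MR1] H. Moscovici, B. Rangipour, *Hopf algebras of primitive Lie pseudogroups and Hopf cyclic cohomology*, Adv. Math. 220 (2009).

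[MR2] H. Moscovici, B. Rangipour, *Hopf cyclic cohomology and transverse characteristic classes*, Adv. Math. 227 (2011).

[RS] B. Rangipour, S. Sütlü, *Characteristic classes of foliations via SAYD-twisted cocycles*, arXiv:1210.5969.
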